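\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tW}{\widetilde W}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\dist}{dist}

\title{Linear Invariants and Stability of the Classical Propagator
in the Probability Representation of Quantum Mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The marginal distribution function (MDF) of a quantum state is carried forward
in time by the so--called classical propagator. For quadratic Hamiltonians this
is a delta function built from linear invariants, and in general it is commonly
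regarded as a transition probability. We determine, for an arbitrary unitary
evolution, how far this description can be extended. The propagator is a
transition probability, or even a signed kernel of finite variation, if and only
if the invariants are linear. This follows from a two--sided estimate: the
distance to which the evolution can separate two arbitrarily close MDFs equals,
up to absolute constants, the distance of the evolution operator from the
Gaussian unitaries. The constants do not depend on the number of degrees of
freedom. Hence, for every Hamiltonian, a delta function propagator is optimal up
to a fixed factor among all kernels of finite variation. As applications we
consider anharmonic perturbations of the forced parametric oscillator and the
Kerr oscillator.
\end{abstract}

\section*{Introduction}

The phase space formulation of quantum mechanics \cite{wigner,moyal} resembles
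classical statistical mechanics, but its distributions may be negative. Their
marginals, on the other hand, are true probabilities, and taken together they
determine the state \cite{vogel}. This led Mancini, Man'ko and Tombesi
\cite{mmt} to the {\it probability representation}, in which a state is given by
the marginal distribution function (MDF), or tomogram, of the position measured
in all rotated and scaled frames of phase space. The Green function of the
evolution equation for the MDF is called the classical propagator.

In \cite{mrv} Man'ko, Rosa and Vitale related this propagator to the
time--dependent invariants of the system \cite{lewis}. For quadratic
Hamiltonians, whose invariants are linear in position and momentum, they found
it to be a delta function, and they interpreted the propagator in general as a
classical transition probability. The quadratic case was pursued further in
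\cite{korennoy,lemesh}. For an arbitrary Hamiltonian the propagator was written
in \cite{olga} as an oscillatory integral of two Schr\"odinger Green functions,
again described as a transition probability. A perturbation theory was given in
\cite{fedorov}, and the interpretation as a Markov process underlies numerical
schemes for anharmonic potentials \cite{schubert}. These formulae do not tell
whether the kernel is positive, or even integrable. To our knowledge this has
not been decided, nor has the error of replacing the kernel with a true
probability been estimated.

Some neighbouring facts are known. Pairs of states may be almost
indistinguishable by Gaussian measurements and yet almost orthogonal
\cite{sabapathy,lami}. It follows that {\it some} unitaries, adapted to the
pair, separate close MDFs, but nothing follows for a given dynamics. Gaussian
unitaries have been characterized through their action on Wigner functions
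\cite{dias} and on coherent states \cite{zhao}, and robust characterizations of
Gaussian {\it states} have recently been found \cite{briet}.

Here we settle both questions for every unitary evolution $U$, with any number
of degrees of freedom and no regularity assumption. Let $J(U)$ be the distance to
which $U$ can separate two arbitrarily close MDFs, and $R(U)$ the distance of $U$
from the evolutions with linear invariants. We prove that
\[
\tfrac{1}{432}\,R(U)\le J(U)\le 2R(U).
\]
Thus the delta functions of \cite{mrv} are the only classical propagators of
finite variation. For all other evolutions they are the best approximation by
such kernels, up to an absolute factor. The statement is similar in spirit to
the theorem of Beurling and Helson \cite{bh}, by which only affine changes of
variable preserve the Fourier algebra. The proof adapts three known tools:
asymptotic orthogonality in an ultrapower \cite{popa}, the duality argument
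behind distance formulae for operator algebras \cite{arveson}, and the
correction of approximate characters by averaging \cite{kazhdan}.

The model treated in \cite{mrv} is the forced parametric oscillator, which
describes an ion in a Paul trap. Since a real trap is not exactly harmonic, we
ask what becomes of the propagator when the potential is perturbed. A bounded
perturbation produces an instability which initially grows linearly in time. A
term $\lambda q^m$, $m\ge3$, produces at once an instability bounded below
independently of $\lambda\ne0$.

In section 1 we recall the probability representation and define the distances
we need. In section 2 we prove the estimate above and draw its consequences for
the classical propagator. In section 3 we apply it to three anharmonic
oscillators.

\section{Marginal distributions and linear invariants}

We consider $n$ degrees of freedom, with $\hbar=1$, $\cH=L^2(\R^n)$ and
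$Q=(\hat p,\hat q)$. A frame is a nonzero row vector $\xi=(\nu,\mu)\in\R^{2n}$,
and the position in this frame is $\hat X_\xi=\xi Q$. We write
$[\hat X_\xi,\hat X_\eta]=i\sigma(\xi,\eta)$, so that the Weyl operators satisfy
\begin{equation}
W(\xi)=e^{i\hat X_\xi},\qquad
W(\xi)W(\eta)=e^{-i\sigma(\xi,\eta)/2}\,W(\xi+\eta). \label{weyl}
\end{equation}
The standard facts we use about them may be found in \cite{folland}. The algebra
$\cA_\xi=\{f(\hat X_\xi):f\in L^\infty(\R)\}$ depends only on the {\it direction}
of $\xi$, a point of the compact projective space $\PP$ of $\R^{2n}$.

The MDF of a density operator, or of any trace class operator $T$, is the
integrable function of $X$ defined by
\begin{equation}
\int f(X)\,w_T(X,\xi)\,dX=\Tr\, Tf(\hat X_\xi).
\end{equation}
For $n=1$ this is the MDF of \cite{mrv}, and for $n>1$ it is the tomogram with
one random variable of \cite{arkhipov}. We put
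\begin{equation}
|T|_\xi=\int|w_T(X,\xi)|\,dX=\max_{a\in\cA_\xi,\ \|a\|\le1}|\Tr Ta|,\qquad
|T|=\max_{\xi\in\PP}|T|_\xi\le\|T\|_1 .
\end{equation}
The latter is a distinguishability norm in the sense of \cite{mww}. The function
$\xi\mapsto|T|_\xi$ is continuous, because nearby directions are related by
phase space rotations, which act continuously on $T$ in trace norm.

Let $U=U(t)$ be the evolution operator. The classical propagator is defined by
\begin{equation}
w_{U\rho U^\dagger}(X,\zeta)=\int\Pi(X,\zeta,X',\xi',t)\,w_\rho(X',\xi')\,
dX'd\xi' . \label{prop}
\end{equation}
We call $U$ {\it Gaussian} if the invariants $I(t)=UQU^\dagger$ are linear,
$I(t)=\Lambda Q+\Delta$, as happens for quadratic Hamiltonians. In this case the
result of \cite{mrv} reads
\begin{equation}
\Pi=\delta(X-X'+\zeta\Lambda^{-1}\Delta)\,\delta(\xi'-\zeta\Lambda^{-1}),
\label{delta}
\end{equation}
and it holds for every $n$, since
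$U^\dagger\hat X_\zeta U=\zeta\Lambda^{-1}(Q-\Delta)$.

We say that a kernel, which may be a signed measure in $X$ and $\xi'$, has
{\it finite variation} in the frame $\zeta$ if
\begin{equation}
C_\zeta=\int d\xi'\,\sup_{X'}\int dX\,|\Pi(X,\zeta,X',\xi',t)|<\infty .
\label{var}
\end{equation}
A transition probability, in which the frame $\xi'$ is drawn at random and $X$
is then drawn given $X'$ and $\xi'$, has $C_\zeta=1$. The kernel of \cite{olga}
depends on $X,X'$ only through $X-X'$, so by normalization it too has $C_\zeta=1$
whenever it is nonnegative.

Since the MDF is overcomplete, \eqref{prop} does not fix the kernel uniquely. We
therefore introduce a quantity which does not refer to any kernel,
\begin{equation}
J_\zeta(U)=\lim_{\epsilon\to0}\ \sup_{|\rho-\rho'|\le\epsilon}\
\tfrac12\,|U(\rho-\rho')U^\dagger|_\zeta ,\qquad J(U)=\sup_\zeta J_\zeta(U),
\label{jump}
\end{equation}
where $\rho,\rho'$ are states. We call $J$ the {\it instability} of the
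propagator. It is the total variation distance which can appear, in one frame,
between two MDFs that were initially as close as we please in all frames. If
\eqref{prop} holds with $C_\zeta<\infty$, then
$|U(\rho-\rho')U^\dagger|_\zeta\le C_\zeta|\rho-\rho'|$, and so $J_\zeta=0$.

Let us now define the distance from linear dynamics. For unitaries $A,B$ put
\begin{equation}
r(A,B)=\min_{c\in\mathbb C}\|A-cB\|\le1,\qquad
R(U)=\inf_{G\ {\rm Gaussian}}r(U,G).
\end{equation}
The number $r(A,B)$ is the radius of the smallest disc containing the spectrum
of $B^\dagger A$, that is, half the diamond distance of the two evolutions. It is
a metric on unitaries modulo phases, invariant under left and right
multiplication, and
\begin{equation}
\tfrac12\|A\rho A^\dagger-B\rho B^\dagger\|_1\le r(A,B). \label{trace}
\end{equation}
If $r(A,B)<1$, the spectrum lies in an arc of half angle $\arcsin r(A,B)$, whence
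\begin{equation}
\|A-cB\|\le\arcsin r(A,B)\quad\mbox{for some } c \mbox{ with } |c|=1 .\label{arc}
\end{equation}
For $\xi\ne\eta$ the spectrum of $W(\xi-\eta)$ is the whole circle, so
\begin{equation}
r(W(\xi),W(\eta))=1 .\label{far}
\end{equation}
It follows that {\it Gaussian unitaries with $r(G,G')<1/2$ are proportional}.
Indeed, \eqref{far} applied to $G^\dagger W(\xi)G$ and $G'^\dagger W(\xi)G'$ shows
that they have the same $\Lambda$. Up to a phase they then differ by a Weyl
operator, which is trivial by \eqref{far}. In particular $R(U)=0$ only for
Gaussian $U$.

Finally, conjugation by Weyl operators gives the translations
$\alpha_z(Q)=Q+z$, $z\in\R^{2n}$. Every abelian group has an invariant mean,
which we apply to bounded operator valued functions through their matrix
elements. We shall use the following {\it averaging property}: given directions
$\xi_1,\dots,\xi_k$ different from $\eta$, there is a linear contraction which
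fixes $\cA_\eta$ and sends each $\cA_{\xi_i}$ into the scalars. To obtain it,
choose $z$ with $\eta z=0$ and all $\xi_iz\neq0$, and take the mean of
$\alpha_{sz}$ over $s\in\R$.

\section{The classical propagator of an arbitrary evolution}

In this section we prove our main result: {\it for every $n$ and every unitary
$U$ on $L^2(\R^n)$,}
\begin{equation}
\frac{R(U)}{432}\ \le\ J(U)\ \le\ 2R(U). \label{main}
\end{equation}
The upper bound follows from \eqref{trace}, since by \eqref{delta} a Gaussian
unitary preserves the norm $|\cdot|$.

For the lower bound we first work with one final frame $\zeta$. Let
$\cM=U^\dagger\cA_\zeta U$, let $\cM_1$ be its unit ball, and put
\begin{equation}
|T|_\cM=|UTU^\dagger|_\zeta=\max_{v\in\cM_1}|\Tr Tv|,\qquad
\gamma=\lim_{\epsilon\to0}\ \sup_{\|T\|_1\le1,\ |T|\le\epsilon}|T|_\cM ,
\label{gamma}
\end{equation}
where $T$ need not be hermitian. We have
\begin{equation}
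\gamma\le2J_\zeta(U). \label{gammaJ}
\end{equation}
Indeed, let $T$ be hermitian and as in \eqref{gamma}. Then $|\Tr T|\le\epsilon$.
Subtracting $\Tr T$ times a fixed state leaves a traceless operator of trace norm
at most $1+\epsilon$, which can be written as $(1+\epsilon)(\rho-\rho')/2$ with
$|\rho-\rho'|\le4\epsilon$. So hermitian operators contribute at most $J_\zeta$ to
the limit, and splitting $T$ into real and imaginary parts gives \eqref{gammaJ}.

In the next three subsections we show that, {\it if $\gamma<1/30$, there is a
direction $\eta$ such that}
\begin{equation}
\dist(v,\cA_\eta)\le4\gamma\qquad\mbox{\it for all } v\in\cM_1 ,\label{single}
\end{equation}
the distance being in operator norm. In words, a nearly stable propagator draws
each final frame from essentially one initial frame. In the fourth subsection we
combine different frames to obtain \eqref{main}.

\subsection{Orthogonality of different frames}

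To avoid repeated extraction of subsequences, fix a free ultrafilter $\cF$ on
the positive integers and denote by $\Lim$ the limit along it. Every sequence in
a compact Hausdorff space has such a limit. In particular every bounded sequence
of operators $a_j$ has a weak limit, and we call the sequence {\it null} if this
is zero.

Let $\cK$ be the ultrapower of $\cH$: the Hilbert space of bounded sequences
$[y_j]$ of vectors, with scalar product $\Lim\langle y_j,y_j'\rangle$, modulo those
of norm zero. It contains $\cH$ as the constant sequences. A bounded sequence of
operators defines
\[
[a_j]:\cH\to\cK,\qquad \psi\mapsto[a_j\psi].
\]
If $a$ is the weak limit of $a_j$, the component of $[a_j]\psi$ orthogonal to
$\cH$ is $[a_j-a]\psi$.

The basic fact is the following. {\it Let $\xi_j,\eta_j$ be directions with
$\Lim\xi_j\ne\Lim\eta_j$, and let $a_j\in\cA_{\xi_j}$, $b_j\in\cA_{\eta_j}$ be
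bounded sequences with weak limits $a,b$. Then, for all $\phi,\psi\in\cH$,}
\begin{equation}
\Lim\langle a_j\phi,b_j\psi\rangle=\langle a\phi,b\psi\rangle. \label{orth}
\end{equation}
It is enough to prove this for Schwartz functions $\phi,\psi$. Represent the
directions by unit vectors. Their limits $\xi,\eta$ are linearly independent. By
\eqref{weyl},
\[
\langle W(s\xi_j)\phi,W(s'\eta_j)\psi\rangle
=e^{iss'\sigma(\xi_j,\eta_j)/2}\langle\phi,W(s'\eta_j-s\xi_j)\psi\rangle .
\]
Since $\langle\phi,W(\cdot)\psi\rangle$ is a Schwartz function on $\R^{2n}$, the
right side is a Schwartz function of $(s,s')$ whenever $\xi_j,\eta_j$ are
independent, and it depends continuously on this pair in the Schwartz topology.
Write it as $\int e^{-isx+is'y}k_j(x,y)\,dx\,dy$. Then $k_j$ converges in
$L^1(\R^2)$, along $\cF$, to the function $k$ associated with $\xi,\eta$. Moreover
\[
\langle f(\hat X_{\xi_j})\phi,g(\hat X_{\eta_j})\psi\rangle
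=\int\overline{f(x)}\,g(y)\,k_j(x,y)\,dx\,dy
\]
holds for exponentials $f,g$, and hence, by separate weak$^*$ continuity, for all
bounded $f,g$. Now let $a_j=f_j(\hat X_{\xi_j})$, $b_j=g_j(\hat X_{\eta_j})$, and
let $f,g$ be the weak$^*$ limits of $f_j,g_j$. Then $\overline{f_j(x)}g_j(y)$ tends
to $\overline{f(x)}g(y)$ weak$^*$ in $L^\infty(\R^2)$, because product functions
are total in $L^1(\R^2)$. So the left side of \eqref{orth} equals
$\langle f(\hat X_\xi)\phi,g(\hat X_\eta)\psi\rangle$. The special cases $g_j=1$
and $f_j=1$ give $a=f(\hat X_\xi)$ and $b=g(\hat X_\eta)$, which proves
\eqref{orth}.

Let $\cS_\xi$ be the space of operators $[a_j]$ with $a_j\in\cA_\xi$ bounded and
null. Let $\cK_\xi$ be the closed span of their ranges and $P_\xi$ the projection
on it. By \eqref{orth} the spaces $\cK_\xi$ are orthogonal to one another, and
they are orthogonal to $\cH$. We write $P_Z=\sum_{\xi\in Z}P_\xi$ for
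$Z\subset\PP$, and $P=P_\PP$. We denote by $\cS$ the weak operator closure of the
linear span of all the $\cS_\xi$.

For two elements of $\cS_\xi$, the product $[a_j]^\dagger[b_j]$ is the weak limit
of $a_j^\dagger b_j$ and lies in $\cA_\xi$. By linearity and separate weak
continuity,
\begin{equation}
PS=S,\qquad S^\dagger P_\xi S'\in\cA_\xi\qquad(S,S'\in\cS). \label{module}
\end{equation}

The dynamics enters through the unitaries $u_j=U^\dagger W(j\zeta)U\in\cM$, which
form a null sequence by the Riemann--Lebesgue lemma. They define an isometry
\begin{equation}
\Omega=[u_j]:\cH\to\cK
\end{equation}
whose range is orthogonal to $\cH$.

\subsection{Perturbations which are small in every frame}

We now construct operators $T$ with small $|T|$, and deduce from \eqref{gamma} two
restrictions on $\Omega$. Operators act componentwise on $m$--tuples of vectors.
For a fixed unit vector $\Psi=(\psi_i)\in\cH^m$ and any $Y=(y_i)\in\cH^m$ put
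\[
T(Y)=\sum_i|\psi_i\rangle\langle y_i|,\qquad\mbox{so that}\quad
\Tr T(Y)a=\langle Y,a\Psi\rangle,\quad\|T(Y)\|_1\le\|Y\| .
\]
We claim that, {\it if $Y\in\cK^m$ is orthogonal to $\cH^m$ and to $S\Psi$ for all
$S\in\cS$, then for every sequence $v_j\in\cM_1$}
\begin{equation}
|\langle Y,[v_j]\Psi\rangle|\le\sqrt2\,\gamma\,\|Y\| .\label{escape}
\end{equation}

Let $Y=[Y_j]$ with $\|Y_j\|=1$, and call $s$ the left side. The functions
$b_j(\xi)=|T(Y_j)|_\xi$ are continuous on $\PP$ and bounded by 1. For each fixed
$\xi$,
\begin{equation}
\Lim b_j(\xi)=0 .\label{point}
\end{equation}
Indeed $b_j(\xi)=\langle Y_j,a_j\Psi\rangle$ for some $a_j$ in the unit ball of
$\cA_\xi$, with weak limit $a$, and $Y$ is orthogonal both to $a\Psi$ and to
$[a_j-a]\Psi$.

The convergence need not be uniform. Fix an integer $N$, put $\tau=N^{-2}$, and
let $\Gamma$ be the set of all limits $\Lim\xi_j$ of sequences with
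$\Lim b_j(\xi_j)\ge\tau$. For each point of $\Gamma$, the same choice of
$a_j\in\cA_{\xi_j}$ gives a vector $[a_j-a]\Psi$ of norm at most 1 whose scalar
product with $Y$ is at least $\tau$. By \eqref{orth}, different points give
orthogonal vectors. Hence $\Gamma$ is finite, by Bessel's inequality.

If $O$ is an open set containing $\Gamma$, the set of $j$ for which $b_j\le\tau$
outside $O$ belongs to $\cF$. Otherwise we could choose $\xi_j\notin O$ with
$b_j(\xi_j)>\tau$ for a set of $j$ in $\cF$, and $\Lim\xi_j$ would be a point of
$\Gamma$ outside $O$.

Starting from $O_0=\PP$, we can therefore choose $j_1,\dots,j_N$ in turn so that
\begin{gather*}
b_{j_k}\le\tau\ \mbox{ outside } O_{k-1},\qquad b_{j_k}<\tau\ \mbox{ on }\Gamma,\\
|\langle Y_{j_l},Y_{j_k}\rangle|\le\tau\quad(l<k),\qquad
|\langle Y_{j_k},v_{j_k}\Psi\rangle|\ge s-\tau ,
\end{gather*}
where $O_k=O_{k-1}\cap\{b_{j_k}<\tau\}$. Each condition holds on a set of indices
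in $\cF$, the second by \eqref{point} and the third because $Y\perp\cH^m$. The
sets $\{b_{j_k}>\tau\}\subset O_{k-1}\setminus O_k$ are disjoint, so
$\sum_kb_{j_k}\le1+N\tau\le2$ everywhere. Hence, for any phases $\varphi_k$, the
operator $T=N^{-1/2}\sum_ke^{i\varphi_k}T(Y_{j_k})$ satisfies
\begin{equation}
\|T\|_1\le N^{-1/2}\Big\|\sum_ke^{-i\varphi_k}Y_{j_k}\Big\|\le\sqrt{1+1/N},
\qquad|T|\le2/\sqrt N .\label{small}
\end{equation}

Let $h_k(X)$ be the MDF of $UT(Y_{j_k})U^\dagger$ in the frame $\zeta$. By the last
condition, $\int|h_k|\,dX\ge s-\tau$. Choose the phases independently and
uniformly, and put $h=\sum_ke^{i\varphi_k}h_k$. At each $X$ we have
$\mathbb E|h|^2=\sum_k|h_k|^2$ and $\mathbb E|h|^4\le2(\mathbb E|h|^2)^2$. H\"older's
inequality then gives Khintchine's bound
\[
\mathbb E|h|\ge\Big(\tfrac12\sum_k|h_k|^2\Big)^{1/2}\ge\frac1{\sqrt{2N}}\sum_k|h_k| .
\]
Integrating over $X$, we find phases for which $|T|_\cM\ge(s-\tau)/\sqrt2$. By
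\eqref{small}, letting $N\to\infty$ gives $\gamma\ge s/\sqrt2$, which is
\eqref{escape}.

The first restriction on $\Omega$ is the dual form of \eqref{escape}: {\it for
every $v\in\cM_1$ there is $S^v\in\cS$ with}
\begin{equation}
\|\Omega v-S^v\|\le\sqrt2\,\gamma .\label{approx}
\end{equation}
Otherwise the closed ball of radius $\sqrt2\gamma$ about $\Omega v$, which is
weakly compact, could be strictly separated from $\cS$ by a functional continuous
in the weak operator topology. Normalize this functional to have norm one. By the
singular value decomposition it has the form $S\mapsto\langle Y,S\Psi\rangle$, with
unit vectors $\Psi\in\cH^m$, $Y\in\cK^m$ for some finite $m$. It vanishes on $\cS$
and has modulus greater than $\sqrt2\gamma$ at $\Omega v=[u_jv]$. Removing from $Y$
its component in $\cH^m$ changes neither property, and we contradict
\eqref{escape}.

The second restriction is that {\it for every $g>\gamma$ there is a finite set
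$Z\subset\PP$ with}
\begin{equation}
\|(P-P_Z)\Omega\|\le g .\label{finite}
\end{equation}
If not, we find by induction disjoint finite sets $Z_1,Z_2,\dots$ and unit
vectors $\psi_k\in\cH$, $y_k\in P_{Z_k}\cK$ with
$\langle y_k,\Omega\psi_k\rangle>g$. Write $y_k=[y_{k,j}]$ with unit vectors
$y_{k,j}$, and put
\[
T_j=\frac1N\sum_{k=1}^N|\psi_k\rangle\langle y_{k,j}| .
\]
Then $\|T_j\|_1\le1$ and $\Lim\Tr T_ju_j>g$. Choose $\xi_j$, and $a_j$ in the unit
ball of $\cA_{\xi_j}$, with $\Tr T_ja_j=|T_j|$. The direction $\Lim\xi_j$ belongs
to at most one $Z_k$, and for the other $k$ Eq.~\eqref{orth} gives
$\langle y_k,[a_j]\psi_k\rangle=0$. Thus $\Lim|T_j|\le1/N$. Since $N$ is arbitrary,
$\gamma\ge g$, a contradiction.

\subsection{Selection of a single frame}

Let $\gamma<g\le1/30$ and take $Z$ as in \eqref{finite}. By \eqref{module} and
\eqref{approx}, $\|(1-P)\Omega\|\le\sqrt2g$. Therefore
\[
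\|1-\Omega^\dagger P_Z\Omega\|=\|(1-P_Z)\Omega\|^2\le3g^2 .
\]
Write $S$ for $S^v$ with $v=1$, and define
\[
F^v_\xi=S^\dagger P_\xi S^v\in\cA_\xi,\qquad B_\xi=S^\dagger P_\xi S\ge0 .
\]
By \eqref{approx}, $S^\dagger P_ZS^v$ differs from $\Omega^\dagger P_Z\Omega v$ by at
most $2\sqrt2g+2g^2$. Hence
\begin{equation}
\Big\|v-\sum_{\xi\in Z}F_\xi^v\Big\|\le2\sqrt2g+5g^2\le3g\qquad(v\in\cM_1).
\label{sum}
\end{equation}

We show that one term of this sum dominates. Take $v=u_j$ in \eqref{sum}, apply
the resulting sequence to a unit vector $\psi$, and project in $\cK$ on the
complement of $\cH$. The first term gives the unit vector $\Omega\psi$, while the
others give vectors in the orthogonal spaces $\cK_\xi$. Since
$\|F^v_\xi\psi\|^2\le\|B_\xi\|\,\|P_\xi S^v\psi\|^2$, we obtain
\[
(1-3g)^2\le\Lim\sum_{\xi\in Z}\|F_\xi^{u_j}\psi\|^2
\le(1+\sqrt2g)^2\max_{\xi\in Z}\|B_\xi\| .
\]
So there is $\eta\in Z$ with $\|B_\eta\|\ge0.73$. Next take $v=1$ in \eqref{sum}
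and use the averaging property. It shows that $B_\eta$ is within $3g$ of a scalar,
whence
\[
B_\eta\ge\|B_\eta\|-6g\ge\tfrac12 .
\]
The operator $B_\eta^{-1}S^\dagger P_\eta$ then has norm at most $\sqrt2$, and by
\eqref{approx}
\[
\|v-B_\eta^{-1}F_\eta^v\|=\|B_\eta^{-1}S^\dagger P_\eta(Sv-S^v)\|
\le\sqrt2\cdot2\sqrt2\,\gamma=4\gamma .
\]
Since $B_\eta^{-1}F^v_\eta\in\cA_\eta$, this proves \eqref{single}.

\subsection{Linearity of the invariants}

We need a stability property of the Weyl operators: {\it if $A$ is unitary and
$\epsilon\le1/4$, then}
\begin{equation}
r(\alpha_z(A),A)\le\epsilon\ \mbox{\it for all }z\quad\Longrightarrow\quad
r(A,W(\xi))\le\tfrac32\epsilon\ \mbox{\it for some }\xi\in\R^{2n}. \label{ulam}
\end{equation}
We follow the averaging method of \cite{kazhdan}. Put
$\theta=\arcsin\epsilon\le1.011\,\epsilon$. By \eqref{arc} there are phases $c(z)$
with $\|\alpha_z(A)-c(z)A\|\le\theta$, and consequently
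$|c(z)c(z')-c(z+z')|\le3\theta$. The argument $\beta(z,z')$ of $c(z)c(z')/c(z+z')$
thus satisfies $|\beta|\le\beta_0$, where $\cos\beta_0=1-9\theta^2/2\ge0.71$. The
identity
\[
\beta(z,z')+\beta(z+z',z'')=\beta(z',z'')+\beta(z,z'+z'')
\]
holds modulo $2\pi$, and hence exactly, because $\beta_0<\pi/2$. Let $b(z)$ be the
mean of $\beta(z,\cdot)$. Taking the mean over $z''$ gives
$\beta(z,z')=b(z)+b(z')-b(z+z')$. So $\chi=ce^{-ib}$ is a character of $\R^{2n}$,
and $|b|\le\beta_0$.

Let $A_0$ be the mean of $\overline{\chi(z)}\alpha_z(A)$, and $c_0$ the mean of
$e^{ib(z)}$. Then $\alpha_z(A_0)=\chi(z)A_0$, $|c_0|\ge0.71$, and
\[
\|A-A_0/c_0\|\le\theta/0.71\le\tfrac32\epsilon<1 .
\]
In particular $A_0\ne0$. Since $\alpha_z(A_0)$ is weakly continuous in $z$, the
character is continuous, $\chi(z)=e^{i\xi z}$. Then $A_0W(\xi)^\dagger$ commutes
with all Weyl operators and is a scalar, which proves \eqref{ulam}.

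We can now complete the proof of \eqref{main}. Since $R\le1$, we may assume
$J=J(U)\le1/432$. Put
\[
\kappa=8J,\qquad \tW(\xi)=U^\dagger W(\xi)U .
\]
By \eqref{gammaJ} and \eqref{single}, every $\tW(\xi)$ is within $\kappa$ of one
of the algebras $\cA_\eta$.

Given $\xi\ne0$, choose $\xi'$ with $\sigma(\xi,\xi')=\pi$. The unitaries
$A=\tW(\xi)$, $A'=\tW(\xi')$ and $AA'\propto\tW(\xi+\xi')$ are within $\kappa$ of
elements $a\in\cA_\eta$, $a'\in\cA_{\eta'}$ and $a''\in\cA_{\eta''}$. They
anticommute in pairs, so their commutators have norm 2. Two unitaries within
$\kappa$ of the same commutative algebra have a commutator of norm at most
$4\kappa+2\kappa^2<2$. Hence the directions $\eta,\eta',\eta''$ are distinct.

Let $\eta''z=0$. Then $\|\alpha_z(AA')-AA'\|\le2\kappa$, that is,
$\|A^\dagger\alpha_z(A)-A'\alpha_z(A')^\dagger\|\le2\kappa$. Replacing $A,A'$ by
$a,a'$ changes each product by at most $2\kappa+\kappa^2$, so
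\[
\|a^\dagger\alpha_z(a)-a'\alpha_z(a')^\dagger\|\le6\kappa+2\kappa^2 .
\]
The first term lies in $\cA_\eta$ and the second in $\cA_{\eta'}$. By the averaging
property, $a^\dagger\alpha_z(a)$ is within $6\kappa+2\kappa^2$ of a scalar. But this
operator depends on $z$ only through $\eta z$, which takes every real value on
the hyperplane $\eta''z=0$. The conclusion therefore holds for all $z$, and
\[
r(\alpha_z(A),A)\le8\kappa+3\kappa^2\le72J\le\tfrac16 .
\]
By \eqref{ulam} there is a map $L:\R^{2n}\to\R^{2n}$, with $L0=0$, such that
\begin{equation}
r(\tW(\xi),W(L\xi))\le r_0\quad\mbox{for all }\xi,\qquad r_0=108J\le\tfrac14 .
\label{L}
\end{equation}

From \eqref{weyl} and \eqref{L} we get $r(W(L\xi+L\xi'),W(L(\xi+\xi')))\le3r_0<1$,
so $L$ is additive by \eqref{far}. Comparing the group commutators of
$\tW(\xi),\tW(\xi')$ and of $W(L\xi),W(L\xi')$ by means of \eqref{arc}, we find
\[
|e^{i\sigma(\xi,\xi')}-e^{i\sigma(L\xi,L\xi')}|\le4\arcsin\tfrac14<1.02 .
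\]
This holds for all rational multiples of $\xi$, which is possible only if
$\sigma(L\xi,L\xi')=\sigma(\xi,\xi')$. It follows that $L$ takes a basis $e_i$ to a
basis and that $\sigma(L\xi,Le_i)$ is linear in $\xi$. Thus $L$ is linear and
symplectic.

Let $G$ be a Gaussian unitary with $G^\dagger W(\xi)G=W(L\xi)$, and put
$A=UG^\dagger$. Then \eqref{L} reads $r(W(\xi)AW(\xi)^\dagger,A)\le r_0$ for all
$\xi$. A second application of \eqref{ulam} gives $\xi_0$ with
\[
R(U)\le r(U,W(\xi_0)G)\le\tfrac32r_0=162\,J .
\]
This completes the proof of \eqref{main}.

\subsection{Consequences for the kernel}

By \eqref{main} and \eqref{delta}, {\it the following properties of $U$ are
equivalent:}
\begin{enumerate}
\item[(i)] {\it the invariants $UQU^\dagger$ are linear;}
\item[(ii)] {\it Eq.~\eqref{prop} holds with a transition probability;}
\item[(iii)] {\it Eq.~\eqref{prop} holds with a kernel of finite variation in
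every frame;}
\item[(iv)] {\it the final MDF depends uniformly continuously on the initial
one, in the norm $|\cdot|$.}
\end{enumerate}
Indeed (i) implies the other three, and each of them gives $J(U)=0$.

If $U(t)=e^{-itH}$ has these properties on an interval of times, then $H$ is a
polynomial of degree at most two. In fact $U(t)$ is then Gaussian for all $t$, by
the group law, and $(\Lambda(t),\Delta(t))$ is a continuous one--parameter group
of affine symplectic maps. This group is generated by a quadratic Hamiltonian
$H_0$, and $e^{itH_0}e^{-itH}$ is a scalar because it commutes with all Weyl
operators.

Let us next ask for the best approximate propagator. Define
\[
E(U)=\inf_\Pi\ \sup_{\rho,\zeta}\ \frac12\int
\big|w_{U\rho U^\dagger}(X,\zeta)-(\Pi w_\rho)(X,\zeta)\big|\,dX ,
\]
where $\Pi w_\rho$ is the right side of \eqref{prop} and $\Pi$ runs over all
kernels of finite variation in every frame. The triangle inequality in
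\eqref{jump} gives $J\le2E$. By \eqref{trace}, the kernel \eqref{delta} of a
Gaussian unitary $G$ has error at most $r(U,G)$. Hence
\begin{equation}
\frac{R(U)}{864}\le E(U)\le R(U). \label{best}
\end{equation}
{\it For any evolution, no transition probability and no signed kernel of finite
variation can improve on the kernels \eqref{delta} by more than a fixed factor.}

Finally, the failure is not confined to a few frames. {\it If $U$ is not Gaussian,
the frames with $J_\zeta(U)=0$ lie in a hyperplane.} For $n=1$ there is thus at
most one direction in which the propagator has finite variation. The example
$U=e^{i\hat q^3}$, $\nu=0$ shows that one such direction can occur.

To prove this, suppose that $J_\zeta=J_{\zeta'}=0$ and $\sigma(\zeta,\zeta')\ne0$.
By \eqref{single}, $\tW(s\zeta)=f_s(\hat X_\eta)$ and
$\tW(s'\zeta')=g_{s'}(\hat X_{\eta'})$, with $\eta,\eta'$ independent of $s,s'$, and
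\[
f_s(\hat X_\eta)\,g_{s'}(\hat X_{\eta'})
=e^{-iss'\sigma(\zeta,\zeta')}g_{s'}(\hat X_{\eta'})\,f_s(\hat X_\eta).
\]
In particular $\sigma(\eta,\eta')\neq0$. Applying $\alpha_z$, we may translate
$f_s$ and $g_{s'}$ independently in this relation. The weak$^*$ closed span of the
translates of a bounded function contains $e^{ikx}$ for every $k$ in the support
of its Fourier transform \cite[Ch.~VI]{katz}. Hence
\[
e^{ikl\sigma(\eta,\eta')}=e^{iss'\sigma(\zeta,\zeta')}\qquad
(k\in\operatorname{supp}\hat f_s,\ l\in\operatorname{supp}\hat g_{s'}).
\]
If two values of $k$ occurred for some $s\ne0$, all the $l$ would lie in one
countable set, and the right side would take only countably many values as $s'$
ranges over $\R$. This is absurd. So $\hat f_s$ is supported at one point and,
$f_s$ being bounded, $\tW(s\zeta)$ is proportional to a Weyl operator.

If the frames with $J_\zeta=0$ span $\R^{2n}$, each of them has such a partner
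$\zeta'$. Then \eqref{L} holds with $r_0=0$, and the argument following it shows
that $U$ is Gaussian.

\section{The classical propagator for anharmonic oscillators}

In this section $n=1$. By \eqref{main} we can estimate the instability without
solving the evolution equation, since it is enough to estimate $R(U(t))$. We
start from the forced parametric oscillator
\begin{equation}
H_0(t)=\frac{\hat p^2}2+\frac{\omega^2(t)}2\hat q^2-f(t)\hat q ,
\end{equation}
with $\omega^2$ and $f$ real and continuous. Its evolution operator $U_0(t)$ is
Gaussian.

\subsection{Polynomial perturbations}

Let $H(t)=H_0(t)+\lambda\hat q^m$, with $m\ge3$ an integer and $\lambda\ne0$. Let
$U(t)$ be any strongly continuous unitary family with $U(0)=1$ and
$\frac{d}{dt}U^\dagger\phi=iU^\dagger H\phi$ for $\phi\in C_c^\infty(\R)$. For
constant coefficients, any self--adjoint extension of $H$ provides one. We show
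that
\begin{equation}
\liminf_{t\to0^+}R(U(t))\ge\frac14,\qquad\mbox{and hence}\qquad
\liminf_{t\to0^+}J(U(t))\ge\frac1{1728}. \label{poly}
\end{equation}

Introduce the dilation $(D_t\phi)(x)=t^{1/2m}\phi(t^{1/m}x)$, which is Gaussian,
and for $0\le s\le t\le1$ put
\[
\phi_s=e^{-is\lambda\hat q^m}D_t\phi=D_te^{-i(s/t)\lambda\hat q^m}\phi .
\]
The derivative of $U^\dagger(s)\phi_s$ is $iU^\dagger(s)H_0(s)\phi_s$, whose norm
is $O(t^{-2/m})$ uniformly in $s$. Therefore
$\|U^\dagger(t)\phi_t-\phi_0\|=O(t^{1-2/m})$, and
\[
D_t^\dagger U(t)D_t\to U_\infty=e^{-i\lambda\hat q^m}\qquad(t\to0^+)
\]
strongly, together with the adjoints.

Now consider the group commutator
\[
C(U)=(U^\dagger e^{i\hat p}U)\,e^{i\hat p}\,(U^\dagger e^{-i\hat p}U)\,e^{-i\hat p}.
\]
It is a scalar when $U$ is Gaussian, so in general $r(C(U),1)\le4R(U)$. On the
other hand
\[
C(U_\infty)=\exp\big\{i\lambda[(\hat q+2)^m-2(\hat q+1)^m+\hat q^m]\big\}
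\]
has the whole circle as its spectrum, because the polynomial is not constant. So
$r(C(U_\infty),1)=1$. Since $r(\cdot,1)$ is lower semicontinuous under strong
convergence and $R$ is unchanged by conjugation with $D_t$, we obtain
\eqref{poly}.

Thus $J$ vanishes at $t=0$ and exceeds a fixed positive number immediately
afterwards, however weak the anharmonicity is.

\subsection{Bounded perturbations}

Let $H(t)=H_0(t)+V(\hat q)$, with $V$ real, bounded and continuous, and put
$v=\sup V-\inf V$. An ion in a standing wave, $V=\lambda\cos kq$, has
$v=2|\lambda|$. After adding a constant we may suppose that $\|V\|=v/2$. The
operator $U_I=U_0^\dagger U$ satisfies
\[
U_I(t)=1-i\int_0^tU_0^\dagger(s)\,V\,U_0(s)\,U_I(s)\,ds .
\]
Hence $r(U,U_0)\le vt/2$. Moreover $(U_I-1)/t\to-iV$ strongly, and the distance of
$V$ from the scalars is $v/2$, so $\liminf_{t\to0^+}r(U,U_0)/t\ge v/2$.

Gaussian unitaries which are not proportional are at distance at least $1/2$.
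Therefore $U_0$ is a nearest one to $U$ as long as $vt\le1/2$, and
\begin{equation}
R(U(t))=\frac{vt}2+o(t),\qquad \frac{vt}{864}+o(t)\le J(U(t))\le vt .
\end{equation}
By \eqref{best}, for $vt\le1/2$ the propagator found in \cite{mrv} for the
unperturbed oscillator remains optimal, up to a fixed factor, for the perturbed
one.

\subsection{The Kerr oscillator}

Let $H=\hat N^2$, where $\hat N=a^\dagger a$. Since $k^2$ and $k$ have the same
parity, $U(t)=e^{-it\hat N}$ when $t$ is a multiple of $\pi$, and at these times
the propagator has the form \eqref{delta}.

Conversely, suppose that $r(U(t),G)<1/4$ for a Gaussian $G$. Since $U(t)$
commutes with rotations, $r(e^{i\varphi\hat N}Ge^{-i\varphi\hat N},G)<1/2$ for all
$\varphi$, and these operators are proportional. The affine map of $G$ then
commutes with all rotations, so $G\propto e^{-i\theta\hat N}$ for some $\theta$.

It follows that all the numbers $e^{-i(tk^2-\theta k)}$, $k\ge0$, lie in one arc of
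half angle $\arcsin(1/4)$. Combining those with $k=0,1,l,l+1$, we find
$|\arg e^{2itl}|\le4\arcsin(1/4)<\pi/2$ for every $l\ge1$, which forces
$e^{2it}=1$. So $R(U(t))\ge1/4$ at all other times, and
\begin{equation}
J(U(t))=0\quad\mbox{for } t\in\pi\mathbb Z,\qquad
J(U(t))\ge\frac1{1728}\quad\mbox{for } t\notin\pi\mathbb Z .
\end{equation}
The classical propagator is a transition probability exactly at the times
$t\in\pi\mathbb Z$.

\section{Concluding remarks}

We have shown that the instability of the classical propagator measures, up to
absolute constants, the distance of an evolution from those with linear
invariants. The delta function solution of \cite{mrv} is therefore the only
propagator of finite variation, and for any other unitary evolution it is
essentially the best approximation of this kind. States are described by
probabilities for every Hamiltonian, but the passage from one time to another is
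described by a probability only for linear dynamics.

These results concern uniformity over all states. The states whose mean
oscillator energy is below a given bound form a compact set, and the MDF
determines the state, so on such a set the evolution of the MDF is uniformly
continuous. The pairs of states which realize $J(U)>0$ must thus have growing
energy as $\epsilon\to0$. There is no conflict with the use of approximate Markov
schemes for given wave packets \cite{schubert}. Our proof does not estimate the
energy which is needed.

We have not tried to optimize the constant in \eqref{main}. Nor have we treated
dissipative evolutions or, for $n>1$, the joint distributions of several
commuting quadratures.

\end{document}
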